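\documentclass{article}


\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Sharp Semi-Global and Global Exponential Stability of Augmented Primal-Dual Gradient Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Tang, Qu and Li proved that the augmented primal-dual gradient dynamics (Aug-PDGD) is semi-globally exponentially stable for strongly convex programs whose active constraints have linearly independent gradients. We show that no constraint qualification is needed: it is enough that a KKT point exists. The rate on a ball of radius $h$ is at least an explicit multiple of $1/(1+h)$, and we determine the order of the best rate for each individual problem. Under Slater's condition, we prove that global exponential stability is equivalent to a condition on the recession directions of the constraints. For affine inequalities $Gx\leq\upsilon$ the condition is that $Gv<0$ has a solution. For inequality constrained programs that are merely convex, we prove that semi-global exponential stability is equivalent to an error bound.
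\end{abstract}

\section{Introduction}

This paper determines how fast the \emph{augmented primal-dual gradient dynamics} (Aug-PDGD, see \eqref{eq:flow}) solves the smooth convex program
\begin{equation}\label{eq:problem}
\begin{aligned}
\min_{x}\quad & f(x) \\
\textrm{s.t.}\quad & g(x)\leq 0, \\
&Ax = b.
\end{aligned}
\end{equation}

Primal-dual gradient dynamics go back to \cite{kose,arrow}, and their asymptotic behavior is well understood \cite{feijer,cherukuri,goebel}. For augmented dynamics, convergence without a rate is known even when solutions and multipliers are not unique \cite{liu}.

Exponential rates have required more. For a strongly convex objective and affine inequalities of full row rank, global exponential stability was proved in \cite{quli,dhingra}; see \cite{ding,lizhu,sppid} for refinements. Tang, Qu and Li \cite{tql} treated nonlinear convex inequalities. They proved semi-global exponential stability under strong convexity and the linear independence constraint qualification (LICQ), gave an example in which global exponential stability fails, and asked how tight their rate is. Related discrete-time results appear in \cite{meng,bin}, and extensions to PID multiplier laws in \cite{sppid}. Centorrino et al.\ \cite{centorrino} showed that a nonexpansive flow approaches a locally exponentially stable equilibrium first linearly and then exponentially.

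The closest results without rank conditions are those of Ozaslan, Patrinos and Jovanovi\'c \cite{opj}. For a proximal augmented Lagrangian flow with polyhedral or group lasso terms and a sufficiently small dual gain, they prove semi-global exponential stability. They also prove global exponential stability under a range condition, which cannot be dropped for their class of problems as a whole. Error bounds are a familiar route to exponential rates, for example for distributed flows \cite{liang} and restarted primal-dual algorithms \cite{fercoq,aybat}. Local error bounds for KKT systems with non-unique multipliers were established in \cite{hager,iks}.

We improve the main theorem of \cite{tql}, for the same dynamics and every penalty parameter, as follows.
\begin{itemize}
\item We remove LICQ and put no other constraint qualification in its place. The multipliers may form an unbounded set, and the gradients need to be Lipschitz only near the optimal solution. On a ball of radius $h$ we obtain an explicit rate of order at least $1/h$ (Corollary~\ref{cor:main}). The rate in \cite{tql} is $O(h^{-4})$ as soon as one constraint is quadratic.

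\item We bound the best possible rate from above and from below in terms of an error bound constant (Theorem~\ref{thm:rate}). For strongly convex $f$ the two bounds have the same order in $h$, and neither involves a Lipschitz constant. If there are only inequality constraints, then the error bound is necessary and sufficient for semi-global exponential stability, without strong convexity. The proof rests on an inequality that compares primal and dual displacements along a trajectory (Lemma~\ref{lem:balance}).

\item Under assumptions weaker than those of \cite{tql}, we characterize the problems for which the Aug-PDGD is globally exponentially stable, and those for which the best rate has the slowest possible order $1/h$ (Theorem~\ref{thm:global}). Both criteria involve only the constraints. Every order $h^{-\alpha}$ with $0\leq\alpha\leq1$ occurs.
\end{itemize}

\noindent\textit{Notation.}
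We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_1$ for the $\ell_1$ norm, and $\mathbf 1$ for the all-ones vector. Vector inequalities and the positive part $[\cdot]_+$ are entrywise. The relation $\varphi(h)\asymp\psi(h)$ means that $c\psi(h)\leq\varphi(h)\leq C\psi(h)$ for some constants $c,C>0$ and all large $h$.

\section{Augmented Primal-Dual Gradient Dynamics}

The following assumption is in force throughout.

\begin{assumption}\label{as:basic}
The functions $f,g_1,\ldots,g_{m_I}:\mathbb R^n\to\mathbb R$ are convex and continuously differentiable, $A\in\mathbb R^{m_E\times n}$, and the set $Z^\ast$ of KKT points of \eqref{eq:problem} is nonempty.
\end{assumption}

Let $f^\ast$ be the optimal value, and let $\mu\geq0$ be such that $f-\frac\mu2\|\cdot\|^2$ is convex. We write $y=(\lambda,\nu)\in\mathbb R^{m_I}\times\mathbb R^{m_E}$, $z=(x,y)$, and
$$
\Omega\coloneqq\{z:\lambda\geq0\},\qquad d(z)\coloneqq\dist(z,Z^\ast).
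$$
The Lagrangian and the augmented Lagrangian \cite{rockafellar} with parameter $\rho>0$ are
\begin{align*}
L_0(x,y)&\coloneqq f(x)+\lambda^Tg(x)+\nu^T(Ax-b),\\
L_\rho(x,y)&\coloneqq f(x)+\frac{\|[\lambda+\rho g(x)]_+\|^2-\|\lambda\|^2}{2\rho}+\nu^T(Ax-b).
\end{align*}
The middle term of $L_\rho$ equals $\max_{q\geq0}\{q^Tg(x)-\|q-\lambda\|^2/(2\rho)\}$. Hence $L_\rho$, which is continuously differentiable, is convex in $x$ and concave in $y$ on the whole space. The Aug-PDGD of \cite{quli,tql} is
\begin{equation}\label{eq:flow}
\dot z(t)=-F(z(t)),\qquad F\coloneqq(\nabla_xL_\rho,-\nabla_yL_\rho).
\end{equation}
With $p\coloneqq[\lambda+\rho g(x)]_+$, the three blocks of $F(z)$ are
$$
F_x=\nabla f(x)+\sum_{i=1}^{m_I}p_i\nabla g_i(x)+A^T\nu,\qquad
F_\lambda=\frac{\lambda-p}{\rho},\qquad F_\nu=b-Ax.
$$
We also set $\hat y\coloneqq(p,\nu)$ and $\hat z\coloneqq(x,\hat y)\in\Omega$. By the definition of $p$,
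\begin{equation}\label{eq:compl}
g(x)+F_\lambda\leq0,\qquad p^T(g(x)+F_\lambda)=0,\qquad z-\hat z=(0,\rho F_\lambda,0).
\end{equation}

The next proposition collects standard facts.

\begin{proposition}\label{prop:basic}
\begin{enumerate}
\item The map $F$ is continuous and monotone, and its zero set is $Z^\ast$.
\item Every initial point gives a unique solution of \eqref{eq:flow} on $[0,\infty)$, and the distance between two solutions is non-increasing. In particular, for $\bar z\in Z^\ast$ and $\tau\geq0$, the quantities $\|z(t)-\bar z\|$, $d(z(t))$, $\|z(t+\tau)-z(t)\|$ and $\|\dot z(t)\|$ are non-increasing in $t$.
\item For $\theta\geq0$, the resolvent $R_\theta\coloneqq(I+\theta F)^{-1}$ is defined everywhere, is nonexpansive, and fixes every point of $Z^\ast$.
\item The flow and the resolvents map $\Omega$ into itself.
\end{enumerate}
\end{proposition}
\begin{proof}
Monotonicity holds because $L_\rho$ is convex-concave, and $F(z)=0$ is a restatement of the KKT conditions. Parts 2 and 3 hold for every continuous monotone map with a zero \cite{brezis}. For part 4, note that $\dot\lambda\geq-\lambda/\rho$, and that $z+\theta F(z)=z'$ implies $(1+\theta/\rho)\lambda=\lambda'+\theta p/\rho$.
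\end{proof}

We shall use convexity through the following lemma. Its second inequality is a known dissipation estimate; see, e.g., \cite{liu}.

\begin{lemma}\label{lem:gap}
For all $z$, all $z'=(x',y')\in\Omega$ and all $\bar z=(\bar x,\bar y)\in Z^\ast$,
\begin{align}
\langle F(z),\hat z-z'\rangle&\geq L_0(x,y')-L_0(x',\hat y)+\tfrac\mu2\|x-x'\|^2,\label{eq:gap}\\
\langle F(z),z-\bar z\rangle&\geq\mu\|x-\bar x\|^2+\rho\|F_\lambda\|^2.\label{eq:diss}
\end{align}
\end{lemma}
\begin{proof}
Since $F_x=\nabla_xL_0(x,\hat y)$ and $p\geq0$,
$$
\langle F_x,x-x'\rangle\geq L_0(x,\hat y)-L_0(x',\hat y)+\tfrac\mu2\|x-x'\|^2.
$$
By \eqref{eq:compl} and $\lambda'\geq0$,
$$
\langle F_\lambda,p-\lambda'\rangle+\langle F_\nu,\nu-\nu'\rangle\geq L_0(x,y')-L_0(x,\hat y).
$$
The sum is \eqref{eq:gap}. For \eqref{eq:diss}, take $z'=\bar z$ and use $L_0(x,\bar y)\geq f^\ast+\frac\mu2\|x-\bar x\|^2$, $L_0(\bar x,\hat y)\leq f^\ast$ and $\langle F(z),z-\hat z\rangle=\rho\|F_\lambda\|^2$.
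\end{proof}

\section{Main Results}

\subsection{On Exponential Stability of the KKT Set}

Without LICQ the equilibria need not be isolated, so stability must refer to the set $Z^\ast$. Fix $z^\ast=(x^\ast,y^\ast)=(x^\ast,\lambda^\ast,\nu^\ast)\in Z^\ast$ and let
$$
B_h\coloneqq\{z\in\Omega:\|z-z^\ast\|\leq h\},\qquad h>0.
$$
By Proposition~\ref{prop:basic}, the flow and the resolvents map $B_h$ into itself. We disregard the trivial case $B_h\subseteq Z^\ast$, which cannot occur if $\mu>0$.

\begin{definition}\label{def:sges}
The Aug-PDGD is \emph{semi-globally exponentially stable} if for each $h>0$ there are $M\geq1$ and $\beta>0$ with
\begin{equation}\label{eq:sges}
d(z(t))\leq Me^{-\beta t}d(z(0))\qquad\text{for all }z(0)\in B_h,\ t\geq0.
\end{equation}
It is \emph{globally exponentially stable} if one pair $(M,\beta)$ serves for all $h$. The \emph{best rate} $\beta^\ast(h)$ is the largest $\beta\geq0$ for which \eqref{eq:sges} holds with $M=2$.
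\end{definition}

The two stability notions do not depend on the choice of $z^\ast$. When $Z^\ast$ is a single point, they are the notions used in \cite{tql}.

\subsection{Assumptions and Additional Notations}

The quantity that governs the rate is the error bound constant
$$
\sigma(h)\coloneqq\inf\left\{\frac{\|F(z)\|}{d(z)}:z\in B_h\setminus Z^\ast\right\},
$$
which is non-increasing in $h$. We shall bound it from below under the next two assumptions.

\begin{assumption}\label{as:sc}
The objective is strongly convex, that is, $\mu>0$.
\end{assumption}

\begin{assumption}\label{as:smooth}
For some $r_0\in(0,\infty]$, on the ball $\|x-x^\ast\|\leq r_0$ the gradient $\nabla f$ is $\ell$-Lipschitz and each $\nabla g_i$ is $M_{g,i}$-Lipschitz.
\end{assumption}

Let $J$ be the Jacobian of $g$ at $x^\ast$, let $\mathcal I^c\coloneqq\{i:g_i(x^\ast)<0\}$, and set
$$
K\coloneqq\begin{bmatrix}J\\A\end{bmatrix},\qquad
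M_g\coloneqq\Big(\sum_iM_{g,i}^2\Big)^{1/2},\qquad
\delta\coloneqq\min_{i\in\mathcal I^c}|g_i(x^\ast)|.
$$
Terms containing $\delta$ are to be omitted if $\mathcal I^c$ is empty. Under Assumption~\ref{as:sc} we have $Z^\ast=\{x^\ast\}\times Y^\ast$, where
$$
Y^\ast=\{y:\lambda\geq0,\ \lambda_{\mathcal I^c}=0,\ \nabla f(x^\ast)+K^Ty=0\}.
$$
This is a nonempty polyhedron even when $g$ is nonlinear. By Hoffman's theorem \cite{hoffman} there is a finite $H$, depending only on $K$ and $\mathcal I^c$, such that
\begin{equation}\label{eq:hoffman}
\dist(y,Y^\ast)^2\leq H^2\left(\|\nabla f(x^\ast)+K^Ty\|^2+\|\lambda_{\mathcal I^c}\|^2\right)\qquad\text{whenever }\lambda\geq0.
\end{equation}

The last assumption is needed only for Theorem~\ref{thm:global}.

\begin{assumption}\label{as:slater}
The gradient $\nabla f$ is globally Lipschitz, $A$ has full row rank, and Slater's condition holds: $g(x_s)<0$ and $Ax_s=b$ for some $x_s$.
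\end{assumption}

LICQ implies both the rank condition and Slater's condition. Thus Assumptions~\ref{as:basic}--\ref{as:slater} all follow from the hypotheses of \cite[Theorem 1]{tql}.

\subsection{The Main Results}

\begin{theorem}\label{thm:rate}
Let Assumption~\ref{as:basic} hold and let $h>0$. Put $\mu_h\coloneqq\mu$ if $m_E>0$, and $\mu_h\coloneqq\max\{\mu,\rho\sigma(h)^2\}$ if $m_E=0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If \eqref{eq:sges} holds, then $\beta\leq2\ln(2M)\,\sigma(h)$.
\item If $\sigma(h)>0$ and $\mu_h>0$, then
\begin{equation}\label{eq:twosided}
\frac1{350}\left(\frac1{\mu_h}+\frac1{\sigma(h)}\right)^{-1}\leq\beta^\ast(h)\leq3\sigma(h).
\end{equation}
Moreover, each trajectory in $B_h$ has a limit $z_\infty\in Z^\ast$, and $\|z(t)-z_\infty\|\leq2d(z(t))$.
\end{enumerate}
Consequently, if $\mu>0$ or $m_E=0$, the Aug-PDGD is semi-globally exponentially stable if and only if $\sigma(h)>0$ for all $h$, and globally exponentially stable if and only if $\inf_h\sigma(h)>0$.
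\end{theorem}

\begin{theorem}\label{thm:eb}
Under Assumptions~\ref{as:basic}--\ref{as:smooth}, for every $h>0$,
$$
\frac1{\sigma(h)}\leq\rho+\max\left\{\frac3\mu,\ 6H^2\Lambda_h,\ \frac{3H^2h}{\delta}\right\},
\quad\text{where}\quad
\Lambda_h\coloneqq\ell+M_g(\|\lambda^\ast\|+2h)+\frac{2h\|K\|}{r_0}.
$$
\end{theorem}

Together, the two theorems give the improved form of \cite[Theorem 1]{tql}.

\begin{corollary}\label{cor:main}
Under Assumptions~\ref{as:basic}--\ref{as:smooth}, the Aug-PDGD is semi-globally exponentially stable. Every trajectory starting in $B_h$ satisfies
\begin{equation}\label{eq:explicit}
d(z(t))\leq2e^{-\beta t}d(z(0)),\qquad
\beta=\frac1{350}\left(\rho+\frac4\mu+6H^2\Lambda_h+\frac{3H^2h}\delta\right)^{-1}.
\end{equation}
In particular, $\beta^\ast(h)\geq c/(1+h)$ with $c>0$ independent of $h$.
\end{corollary}

\begin{theorem}\label{thm:global}
Let Assumptions~\ref{as:basic}--\ref{as:slater} hold.
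\begin{enumerate}[label=\textup{(\alph*)}]
\item The Aug-PDGD is globally exponentially stable if and only if for every $w\in\mathbb R^{m_E}$ there is $v\in\mathbb R^n$ such that
\begin{equation}\label{eq:recession}
Av=w\qquad\text{and}\qquad\sup_{x\in\mathbb R^n}\nabla g_i(x)^Tv<0\quad\text{for }i=1,\ldots,m_I.
\end{equation}
\item If the system $g(x)\leq c'$, $Ax=b'$ is infeasible for some right-hand side $(c',b')$, then $\beta^\ast(h)\asymp1/h$. Otherwise $h\beta^\ast(h)\to\infty$ as $h\to\infty$.
\end{enumerate}
\end{theorem}

Several comments are in order.
\begin{itemize}
\item {\bf The order of the best rate.} For $h\geq1$ we have $\sigma(h)\leq\sigma(1)<\infty$. Hence Theorem~\ref{thm:rate} gives
\begin{equation}\label{eq:order}
\beta^\ast(h)\asymp\sigma(h)\qquad\text{whenever }\mu>0.
\end{equation}
By part (a), replacing $M=2$ by a larger fixed constant would not change this order.

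\item {\bf Comparison with earlier rates.} The rate $\hat\beta(h)$ of \cite{tql} is less than $\mu/4$ and comes with a prefactor below $2$, so $\hat\beta(h)\leq3\sigma(h)$. The lower bound in \eqref{eq:twosided} is therefore always at least an absolute constant times $\hat\beta(h)$, and it can be far larger. The conditions in \cite{tql} force $\hat\beta(h)=O(L_g^{-4})$, where $L_g$ bounds the Jacobian of $g$ on the ball of radius $h$. They also force $\hat\beta(h)=O(\rho^2)$ as $\rho\to0$. The rate \eqref{eq:explicit} is unaffected by the growth of $g$ and stays bounded away from zero as $\rho\to0$. Under LICQ, a lower bound of order $1/h$ can also be obtained by combining \cite{tql} with the argument of \cite{centorrino}, which assumes a unique equilibrium.

\item {\bf The error bound.} The mere positivity of $\sigma(h)$ in Theorem~\ref{thm:eb} is essentially contained in the local error bounds of \cite{hager,iks}. Theorem~\ref{thm:eb} adds an explicit estimate, whose order in $h$ is optimal by Theorem~\ref{thm:global}(b).

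\item {\bf Constraints that give global exponential stability.} The criterion \eqref{eq:recession} does not involve $f$ or $\rho$. For $g(x)=Gx-\upsilon$ it says that $Av=0$, $Gv<0$ has a solution. Linear independence of the constraint gradients is not necessary, and for nonlinear constraints it is not sufficient even if it holds at every point (Examples~\ref{ex:packing} and \ref{ex:orders}).

\item {\bf Objectives that are not strongly convex.} Let $m_E=0$, let $g$ be affine, and let $f$ be linear or convex quadratic. Then $F$ is piecewise affine, so Robinson's theorem on polyhedral multifunctions \cite{robinson} provides $\varepsilon,C>0$ with $d(z)\leq C\|F(z)\|$ whenever $\|F(z)\|\leq\varepsilon$. Thus $\sigma(h)\geq\min\{1/C,\varepsilon/h\}$. By Theorem~\ref{thm:rate}, the Aug-PDGD of every such solvable program is semi-globally exponentially stable, for every $\rho$. The hypothesis $\mu_h>0$ cannot simply be dropped: for $f=0$ and the constraint $x=0$, the flow is a rotation although $\sigma(h)=1$.
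\end{itemize}

\section{Proof of Theorems~\ref{thm:rate} and \ref{thm:eb}}

For a trajectory $z(t)$ and a lag $\tau\geq0$, define
$$
E_x(\tau)\coloneqq\int_0^\infty\|x(t+\tau)-x(t)\|^2\,dt,\qquad
E_y(\tau)\coloneqq\int_0^\infty\|y(t+\tau)-y(t)\|^2\,dt.
$$
The dissipation inequality \eqref{eq:diss} controls one of these integrals. The key point is that convexity and concavity alone force the other to be nearly the same. This is the content of the following lemma, proved in Appendix~\ref{app:balance}.

\begin{lemma}\label{lem:balance}
Every trajectory satisfies, with $D\coloneqq d(z(0))$,
$$
E_y(\tau)\leq E_x(\tau)+5\tau D^2\qquad\text{and}\qquad E_x(\tau)\leq E_y(\tau)+5\tau D^2.
$$
\end{lemma}

In Steps 1--3 we assume $\sigma(h)>0$ and $\mu_h>0$, put $\theta\coloneqq1/\sigma(h)$, and take $z(0)\in B_h$.

\step{Step 1: Show that the displacements become small.}
Let $\bar z\in Z^\ast$ be nearest to $z(0)$. Integrating \eqref{eq:diss} along the trajectory gives
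$$
\mu\int_0^\infty\|x(t)-\bar x\|^2\,dt+\rho\int_0^\infty\|\dot\lambda(t)\|^2\,dt\leq\frac{D^2}2.
$$
Let $0\leq\tau\leq\theta$. If $\mu>0$, then $E_x(\tau)\leq4\int_0^\infty\|x-\bar x\|^2\,dt\leq2D^2/\mu$. If $m_E=0$, then $y=\lambda$, and the Cauchy--Schwarz inequality gives
$$
E_y(\tau)\leq\tau^2\int_0^\infty\|\dot\lambda\|^2\,dt\leq\frac{D^2}{2\rho\sigma(h)^2}.
$$
Hence $\min\{E_x(\tau),E_y(\tau)\}\leq2D^2/\mu_h$. Since $\|z(t+\tau)-z(t)\|$ is non-increasing in $t$, Lemma~\ref{lem:balance} yields, for every $T>0$,
\begin{equation}\label{eq:displacement}
\|z(T+\tau)-z(T)\|^2\leq\frac{E_x(\tau)+E_y(\tau)}T\leq\left(\frac4{\mu_h}+5\tau\right)\frac{D^2}T.
\end{equation}

\step{Step 2: Bound the distance to $Z^\ast$ by the displacements.}
We claim that
\begin{equation}\label{eq:resolvent}
d(z(T))\leq4\varepsilon,\qquad\text{where}\quad\varepsilon\coloneqq\frac1\theta\int_0^\theta\|z(T+\tau)-z(T)\|\,d\tau.
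\end{equation}
We compare the flow with the resolvent, a device that goes back to Br\'ezis \cite{brezis75}. Let $z'\coloneqq R_\theta(z(T))\in B_h$ and $q\coloneqq z(T)-z'=\theta F(z')$. By the definition of $\sigma(h)$,
$$
d(z(T))\leq\|q\|+d(z')\leq\|q\|+\theta\|F(z')\|=2\|q\|.
$$
By monotonicity,
$$
\frac{d}{d\tau}\,\frac12\|z(T+\tau)-z'\|^2\leq-\langle F(z'),z(T+\tau)-z'\rangle
\leq-\frac{\|q\|^2}\theta+\frac{\|q\|}{\theta}\|z(T+\tau)-z(T)\|.
$$
The integral of the left-hand side over $[0,\theta]$ is at least $-\frac12\|q\|^2$. Therefore $-\frac12\|q\|^2\leq-\|q\|^2+\varepsilon\|q\|$, that is, $\|q\|\leq2\varepsilon$. This proves \eqref{eq:resolvent}.

\step{Step 3: Prove the exponential decay.}
By \eqref{eq:displacement}, \eqref{eq:resolvent} and Jensen's inequality,
$$
d(z(T))^2\leq\left(\frac{64}{\mu_h}+40\theta\right)\frac{d(z(0))^2}T.
$$
With $T\coloneqq64e(1/\mu_h+\theta)$ we get $d(z(T))\leq e^{-1/2}d(z(0))$. Since $B_h$ is invariant, this estimate can be iterated. As $d(z(t))$ is non-increasing,
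$$
d(z(t))\leq e^{1/2}e^{-t/(2T)}d(z(0))\qquad\text{for all }t\geq0.
$$
The lower bound in \eqref{eq:twosided} follows because $e^{1/2}<2$ and $128e<350$. For $s\geq t$, comparison with the KKT point nearest to $z(t)$ gives $\|z(s)-z(t)\|\leq2d(z(t))$. So the limit $z_\infty$ exists and has the stated properties.

\step{Step 4: Prove the upper bound on the rate.}
Suppose that \eqref{eq:sges} holds, and take $t=\ln(2M)/\beta$. The speed is non-increasing, so for $z(0)\in B_h$,
$$
d(z(0))\leq d(z(t))+t\|F(z(0))\|\leq\tfrac12d(z(0))+t\|F(z(0))\|.
$$
Hence $\sigma(h)\geq1/(2t)$, which is part (a). Since $2\ln4<3$, the upper bound in \eqref{eq:twosided} follows, and Theorem~\ref{thm:rate} is proved.

\step{Step 5: Prove Theorem~\ref{thm:eb}.}
Let $z\in B_h$, and write
$$
r\coloneqq\|F(z)\|,\qquad\Lambda\coloneqq\Lambda_h,\qquad C\coloneqq\max\left\{\frac2\mu,\ 4H^2\Lambda,\ \frac{2H^2h}\delta\right\}.
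$$
We must show that $d(z)\leq(\rho+\frac32C)r$. This is clear if $\rho r\geq h$. Otherwise $\|\hat z-z\|\leq\rho r<h$ by \eqref{eq:compl}, and so $\hat z\in B_{2h}$. Let $\bar y\in Y^\ast$ be nearest to $\hat y$, and put
$$
\hat d\coloneqq d(\hat z)=\|\hat z-(x^\ast,\bar y)\|\leq2h,\qquad
u\coloneqq\nabla f(x^\ast)+K^T\hat y=K^T(\hat y-\bar y).
$$
Since $\|u\|\leq2h\|K\|$, the point $x'\coloneqq x^\ast-u/\Lambda$ lies in the ball of Assumption~\ref{as:smooth}. On that ball $\nabla_xL_0(\cdot,\hat y)$ is Lipschitz with constant $\ell+M_g\|p\|\leq\Lambda$, and its value at $x^\ast$ is $u$. Therefore
$$
L_0(x',\hat y)\leq L_0(x^\ast,\hat y)-\frac{\|u\|^2}{2\Lambda}\leq f^\ast-\delta\|p_{\mathcal I^c}\|_1-\frac{\|u\|^2}{2\Lambda}.
$$
Also $L_0(x,\bar y)\geq f^\ast+\frac\mu2\|x-x^\ast\|^2$. Applying \eqref{eq:gap} with $z'=(x',\bar y)$, we obtain
$$
\frac\mu2\|x-x^\ast\|^2+\delta\|p_{\mathcal I^c}\|_1+\frac{\|u\|^2}{2\Lambda}
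\leq r\left(\hat d+\frac{\|u\|}\Lambda\right)\leq r\hat d+\frac{r^2}\Lambda+\frac{\|u\|^2}{4\Lambda}.
$$
Because $\lambda^\ast_{\mathcal I^c}=0$, the entries of $p_{\mathcal I^c}$ lie in $[0,2h]$, so $\|p_{\mathcal I^c}\|^2\leq2h\|p_{\mathcal I^c}\|_1$. With \eqref{eq:hoffman} this gives
$$
\hat d^2\leq\|x-x^\ast\|^2+H^2\|p_{\mathcal I^c}\|^2+H^2\|u\|^2
\leq C\left(r\hat d+\frac{r^2}\Lambda\right)\leq Cr\hat d+\frac{C^2r^2}2,
$$
where the last step uses $\Lambda\geq\ell\geq\mu\geq2/C$. Hence $\hat d\leq\frac{1+\sqrt3}2Cr\leq\frac32Cr$. Since $d(z)\leq\hat d+\rho r$, the proof is complete.

\begin{remark}
For $\mu>0$ the factor $1/350$ can be raised to $1/2$, at the cost of a prefactor that involves the initial speed. With $\Gamma\coloneqq1/\mu+1/\sigma(h)<\infty$ and $z(0)\in B_h$, we have
$$
d(z(t))\leq\frac{\sqrt e\,\|F(z(0))\|}{\sigma(h)}\,e^{-t/(2\Gamma)}.
$$
Indeed, $\langle F(z)-F(z'),z-z'\rangle\geq\mu\|x-x'\|^2$. Applying this to time shifts of the trajectory and using Fatou's lemma gives $2\mu\int_t^\infty\|\dot x\|^2\leq\|\dot z(t)\|^2$. Next, $\frac d{dt}L_\rho(z(t))=\|\dot y\|^2-\|\dot x\|^2$ and $L_\rho(z(t))\to f^\ast$, while concavity gives $f^\ast-L_\rho(z)\leq\|F(z)\|\,d(z)$. Therefore
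$$
W(t)\coloneqq\int_t^\infty\|\dot z\|^2=2\int_t^\infty\|\dot x\|^2+f^\ast-L_\rho(z(t))\leq\Gamma\|\dot z(t)\|^2=-\Gamma\dot W(t),
$$
so $W(t)\leq\Gamma\|\dot z(0)\|^2e^{-t/\Gamma}$. The claim follows from $\Gamma\|\dot z(t)\|^2\leq W(t-\Gamma)$ for $t\geq\Gamma$, and from $\|\dot z(t)\|\leq\|\dot z(0)\|$ for $t<\Gamma$.
\end{remark}

\section{Proof of Theorem~\ref{thm:global}}

Under Assumption~\ref{as:slater} the set $Z^\ast$ is compact. Indeed, for $\bar y\in Y^\ast$ the inequality $f^\ast\leq f(x_s)+\bar\lambda^Tg(x_s)$ bounds $\bar\lambda$, and then stationarity and the rank condition bound $\bar\nu$. Put $\Delta\coloneqq\max_{\bar z\in Z^\ast}\|\bar z-z^\ast\|$, so that $d(z)\geq\|z-z^\ast\|-\Delta$.

The following lemma turns a lower bound on $\sigma(h)$ into solutions of shifted constraint systems. Its proof is in Appendix~\ref{app:shift}.

\begin{lemma}\label{lem:shift}
Let $a\geq0$, $w\in\mathbb R^{m_E}$ and $\xi\coloneqq(0,a\mathbf1,-w)$. If $h>\Delta$ and $(h-\Delta)\sigma(h)>\|\xi\|$, then there is an $x$ with
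$$
\|x-x^\ast\|\leq h,\qquad g(x)\leq-a\mathbf1,\qquad Ax=b+w.
$$
\end{lemma}

We also use the following consequence of \eqref{eq:diss}:
\begin{equation}\label{eq:xsmall}
\mu\|x-x^\ast\|^2\leq\|F(z)\|\,\|z-z^\ast\|.
\end{equation}

\step{Step 1: Prove that \eqref{eq:recession} is necessary.}
Global exponential stability implies $\inf_h\sigma(h)>0$ by Theorem~\ref{thm:rate}. Fix $w$. For $k=1,2,\ldots$, we can then apply Lemma~\ref{lem:shift} to the pair $(k,kw)$ with some $h=O(k)$. This gives points $x_k$ with
$$
\|x_k\|=O(k),\qquad g(x_k)\leq-k\mathbf1,\qquad Ax_k=b+kw.
$$
Let $v$ be a cluster point of $x_k/k$. Then $Av=w$. For every $x$ and $i$, convexity gives $g_i(x)+\nabla g_i(x)^T(x_k-x)\leq-k$. Dividing by $k$ and passing to the limit yields $\nabla g_i(x)^Tv\leq-1$.

\step{Step 2: Prove that \eqref{eq:recession} is sufficient.}
Choose a solution of \eqref{eq:recession} for each vertex $w$ of the cube $[-1,1]^{m_E}$, or a single solution if $m_E=0$. Taking convex combinations, we find $\varepsilon,C_0>0$ such that every $w$ with $\|w\|\leq1$ admits a $v$ with
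$$
Av=w,\qquad\|v\|\leq C_0,\qquad\nabla g_i(x)^Tv\leq-\varepsilon\quad\text{for all }x\text{ and }i.
$$
Let $z\in\Omega$, $r\coloneqq\|F(z)\|$ and $s\coloneqq\|z-z^\ast\|$. Take $w=-\nu/\|\nu\|$, or $w=0$ if $\nu=0$. Then $F_x^Tv\leq\nabla f(x)^Tv-\varepsilon\|p\|_1-\|\nu\|$, and so
$$
\varepsilon\|p\|_1+\|\nu\|\leq C_0\left(r+\|\nabla f(x)\|\right).
$$
Now $\|\lambda\|\leq\|p\|+\rho r$, the gradient $\nabla f$ is Lipschitz, and $\|x-x^\ast\|\leq\sqrt{rs/\mu}$ by \eqref{eq:xsmall}. Hence $s\leq C_1(1+r+\sqrt{rs})$, and by Young's inequality $s\leq C_2(1+r)$, with constants $C_1,C_2>0$ independent of $z$. If $s\geq2C_2$, then $r\geq s/(2C_2)\geq d(z)/(2C_2)$. Thus
$$
\inf_h\sigma(h)\geq\min\left\{\sigma(2C_2),\frac1{2C_2}\right\},
$$
which is positive by Theorem~\ref{thm:eb}. Theorem~\ref{thm:rate} now gives part (a).

\step{Step 3: Prove part (b).}
Suppose that some right-hand side is infeasible. Then so is one of the form $(-a\mathbf1,b+w)$ with $a\geq0$. Lemma~\ref{lem:shift} forces $\sigma(h)\leq\|\xi\|/(h-\Delta)$ for all $h>\Delta$. With \eqref{eq:twosided} and Corollary~\ref{cor:main}, this gives $\beta^\ast(h)\asymp1/h$.

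Suppose instead that every right-hand side is feasible. We claim that $\|F(z)\|\to\infty$ as $\|z\|\to\infty$ in $\Omega$. If not, there are $r$ and points $z_k\in\Omega$ with $\|F(z_k)\|\leq r$ and $s_k\coloneqq\|z_k-z^\ast\|\to\infty$. By \eqref{eq:xsmall} we have $x_k/s_k\to0$, and $\|\hat z_k-z_k\|\leq\rho r$. So along a subsequence $\hat y_k/s_k$ tends to a unit vector $(\tilde\lambda,\tilde\nu)$ with $\tilde\lambda\geq0$. For any $x'$, inequality \eqref{eq:gap} with $z'=(x',y^\ast)$ gives
$$
f^\ast-L_0(x',\hat y_k)\leq r\|\hat z_k-z'\|.
$$
Dividing by $s_k$ and passing to the limit, we get $-\tilde\lambda^Tg(x')-\tilde\nu^T(Ax'-b)\leq r$. Choose $x'$ with $g(x')\leq-(r+1)\mathbf1$ and $Ax'-b=-(r+1)\tilde\nu$. The left-hand side is then at least $(r+1)(\|\tilde\lambda\|_1+\|\tilde\nu\|^2)\geq r+1$. This contradiction proves the claim.

Given $N>0$, choose $h_0$ such that $\|F\|\geq N$ on $\Omega\setminus B_{h_0}$. Then $h\sigma(h)\geq\min\{h\sigma(h_0),N\}$, and $\sigma(h_0)>0$ by Theorem~\ref{thm:eb}. Hence $h\sigma(h)\to\infty$, and \eqref{eq:order} completes the proof.

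\section{Examples}

\begin{example}[Dependent constraints with a global rate]\label{ex:packing}
Let $f$ be strongly convex with Lipschitz gradient, and consider capacity constraints $Gx\leq\upsilon$, where $G$ has nonnegative entries and no zero row. Slater's condition holds, and $v=-\mathbf1$ satisfies \eqref{eq:recession}. The Aug-PDGD is therefore globally exponentially stable, whatever the rank of $G$ and the number of active constraints.
\end{example}

\begin{example}[The slowest order]
The counterexample of \cite{tql} minimizes $x^2/2$ subject to $x\leq1$ and $x=0$. The system $x\leq-1$, $x=0$ is infeasible, so $\beta^\ast(h)\asymp1/h$. Under Assumptions~\ref{as:basic}--\ref{as:slater}, the same holds for every problem with $m_I\geq1$ and a bounded feasible set, because $g_1$ is bounded below on that set. This covers every strictly feasible instance of the solar curtailment problem in \cite{tql}. It proves the loss of global exponential stability that the simulations there suggested.
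\end{example}

\begin{example}[All intermediate powers]\label{ex:orders}
Let $k>1$ and $\phi(s)\coloneqq(1+s^2)^{k/2}-1$, and consider
$$
\min_{x\in\mathbb R^2}\ \tfrac12\|x\|^2\qquad\text{s.t.}\quad\phi(x_1)-x_2\leq0,\quad x_1=0.
$$
The two constraint gradients are linearly independent at every point, and $Z^\ast=\{0\}$. We show that $\beta^\ast(h)\asymp h^{-\alpha}$ with $\alpha=(2k-2)/(2k-1)$. This exponent takes every value in $(0,1)$. Here
$$
F(z)=\big(x_1+p\phi'(x_1)+\nu,\ \ x_2-p,\ \ (\lambda-p)/\rho,\ \ -x_1\big).
$$
For $s>0$, the point $z_s\coloneqq(s,\phi(s),\phi(s),-s-\phi(s)\phi'(s))$ has $\|F(z_s)\|=s$, and $\|z_s\|\sim ks^{2k-1}$ as $s\to\infty$. Choosing $s$ with $\|z_s\|=h$ gives $\sigma(h)=O(h^{-\alpha})$.

Conversely, let $z\in\Omega$ and $r\coloneqq\|F(z)\|$. Then $|x_1|\leq r$ and $|x_2-p|\leq r$. If $p>0$, then \eqref{eq:compl} gives $x_2=\phi(x_1)+F_\lambda\leq\phi(r)+r$. So in all cases
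$$
p\leq\phi(r)+2r,\qquad|x_2|\leq p+r,\qquad\lambda\leq p+\rho r,\qquad|\nu|\leq2r+p\phi'(r).
$$
Thus $\|z\|\leq C\max\{r,r^{2k-1}\}$ for a constant $C$, and $\sigma(h)\geq ch^{-\alpha}$ for some $c>0$ and all $h\geq1$. The claim follows from \eqref{eq:order}.
\end{example}

\begin{example}[Unbounded multipliers]
Minimize $x^2/2$ subject to $x^2\leq0$ and $x=0$. Slater's condition fails and $Z^\ast=\{0\}\times[0,\infty)\times\{0\}$, but Corollary~\ref{cor:main} applies. Take $z^\ast=0$, and consider $x=\varepsilon$, $\lambda=h/2$, $\nu=-(1+h+2\rho\varepsilon^2)\varepsilon$ for small $\varepsilon>0$. Then $F(z)=(0,-\varepsilon^2,-\varepsilon)$ and $d(z)\geq(1+h)\varepsilon$. Letting $\varepsilon\to0$ gives $\sigma(h)\leq1/(1+h)$, so $\beta^\ast(h)\asymp1/h$. These points are arbitrarily close to $Z^\ast$. By the proof of Theorem~\ref{thm:rate}(a), the constants in \eqref{eq:sges} cannot be chosen in terms of a bound on $d(z(0))$ alone. This is why Definition~\ref{def:sges} uses the balls $B_h$.
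\end{example}

\section{Conclusion}

For smooth strongly convex programs, the Aug-PDGD is semi-globally exponentially stable whenever it has an equilibrium. Its best rate on a ball of radius $h$ has the order of the error bound constant, which lies between $1/h$ and $1$. Under Slater's condition, the constraints alone decide whether either extreme is attained.

Three questions remain open.
\begin{enumerate}
\item Theorem~\ref{thm:global} uses the compactness of $Z^\ast$. Without Slater's condition, Theorem~\ref{thm:rate} still characterizes global exponential stability, but we have no criterion in terms of the constraints alone.
\item For $\mu=0$ and $m_E=0$, the bounds in \eqref{eq:twosided} are of order $\min\{\sigma(h),\rho\sigma(h)^2\}$ and $\sigma(h)$. We have not determined where a given problem lies between them.
\item It would be useful to have a version of Lemma~\ref{lem:balance} for explicit discretizations of \eqref{eq:flow}.
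\end{enumerate}

\appendix
\section{Proof of Lemma~\ref{lem:balance}}\label{app:balance}

Translate the coordinates so that the KKT point nearest to $z(0)$ is the origin, and let $L$ be $L_\rho$ minus its value there. Then $L$ is convex-concave with zero gradient at the origin, so
$$
L(0,y)\leq0\leq L(x,0)\qquad\text{for all }x,y.
$$
Moreover $\|z(t)\|\leq D$ for all $t$. Put $V_x(t)\coloneqq\frac12\|x(t)\|^2$ and $V_y(t)\coloneqq\frac12\|y(t)\|^2$. By convexity and concavity,
\begin{equation}\label{eq:onetime}
\begin{aligned}
\dot V_x&=-\langle\nabla_xL(z),x\rangle\leq L(0,y)-L(z)\leq-L(z),\\
\dot V_y&=\langle\nabla_yL(z),y\rangle\leq L(z)-L(x,0)\leq L(z).
\end{aligned}
\end{equation}
Now consider the continuously differentiable functions of two times
$$
P(s,t)\coloneqq\tfrac12\|x(t)-x(s)\|^2,\qquad Q(s,t)\coloneqq\tfrac12\|y(t)-y(s)\|^2.
$$
We differentiate $Q$ in $t$ and $P$ in $s$. Concavity and convexity give
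\begin{align*}
\partial_tQ&=\langle\nabla_yL(z(t)),y(t)-y(s)\rangle\leq L(z(t))-L(x(t),y(s)),\\
\partial_sP&=\langle\nabla_xL(z(s)),x(t)-x(s)\rangle\leq L(x(t),y(s))-L(z(s)).
\end{align*}
The mixed term cancels in the sum. By \eqref{eq:onetime},
\begin{equation}\label{eq:twotime}
\partial_tQ(s,t)+\partial_sP(s,t)\leq L(z(t))-L(z(s))\leq-\dot V_x(t)-\dot V_y(s).
\end{equation}

Let $T>\tau$, and integrate \eqref{eq:twotime} over $S\coloneqq\{(s,t):0\leq s\leq t\leq T,\ t-s\leq\tau\}$. For fixed $s$, the variable $t$ runs from $s$ to $\min\{s+\tau,T\}$. For fixed $t$, the variable $s$ runs from $\max\{t-\tau,0\}$ to $t$. Since $P$ and $Q$ are nonnegative and vanish for $s=t$,
\begin{align*}
\iint_S\partial_tQ&\geq\int_0^{T-\tau}Q(s,s+\tau)\,ds,\\
\iint_S\partial_sP&=-\int_0^\tau P(0,t)\,dt-\int_0^{T-\tau}P(s,s+\tau)\,ds,\\
-\iint_S\dot V_x(t)&=\int_0^\tau V_x(t)\,dt-\tau V_x(T)\leq\int_0^\tau V_x(t)\,dt,\\
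-\iint_S\dot V_y(s)&=\tau V_y(0)-\int_{T-\tau}^TV_y(t)\,dt\leq\tau V_y(0).
\end{align*}
Substituting these, multiplying by $2$ and letting $T\to\infty$, we obtain
$$
E_y(\tau)\leq E_x(\tau)+\int_0^\tau\left(\|x(t)-x(0)\|^2+\|x(t)\|^2+\|y(0)\|^2\right)dt.
$$
The integrand is at most $3\|x(t)\|^2+2\|z(0)\|^2\leq5D^2$, which proves the first inequality. The second follows by exchanging $x$ with $y$ and replacing $L$ by $-L$. This preserves the dynamics and every property used above. \qed

\section{Proof of Lemma~\ref{lem:shift}}\label{app:shift}

For $\theta\geq0$ let $z_\theta\coloneqq R_\theta(z^\ast+\theta\xi)$. Since $a\geq0$, Proposition~\ref{prop:basic} gives $z_\theta\in\Omega$. By definition, $z_0=z^\ast$ and
\begin{equation}\label{eq:curve}
z_\theta-z^\ast=\theta\,(\xi-F(z_\theta)).
\end{equation}
Monotonicity gives $\langle F(z_\theta),z_\theta-z^\ast\rangle\geq0$, and so \eqref{eq:curve} implies $\|F(z_\theta)\|\leq\|\xi\|$. For $\theta'\geq0$ we also have
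$$
z_{\theta'}=R_\theta\big(z^\ast+\theta\xi+(\theta-\theta')(F(z_{\theta'})-\xi)\big).
$$
As $R_\theta$ is nonexpansive, $\|z_{\theta'}-z_\theta\|\leq2\|\xi\|\,|\theta-\theta'|$. Thus the curve $\theta\mapsto z_\theta$ is continuous.

If $\|z_\theta-z^\ast\|=h$ for some $\theta$, then
$$
\|\xi\|\geq\|F(z_\theta)\|\geq\sigma(h)\,d(z_\theta)\geq\sigma(h)(h-\Delta),
$$
contrary to the hypothesis. So the whole curve lies in the compact set $B_h$. Let $z\in B_h$ be a cluster point as $\theta\to\infty$. By \eqref{eq:curve}, $F(z)=\xi$. Hence $Ax-b=-F_\nu=w$, and \eqref{eq:compl} gives $g(x)\leq-F_\lambda=-a\mathbf1$. \qed

\end{document}
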